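# Energy loss aligns the hard and soft event planes in dilute small systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the high-$p_T$ $R_{AB}$ and $v_2$ at first order in opacity for a boost-invariant medium of arbitrary transverse shape. The soft flow of the same event is computed from the Boltzmann equation. For energy loss without memory, the hard and soft event planes coincide in every event. For a class of radiative rates that includes the GLV rate, the hard flow vector is a positive average of the soft flow vectors of blurred copies of the event. For any number of Gaussian hot spots, the hard-soft correlation coefficient is smallest in the LPM limit, where we obtain it in closed form. It exceeds $0.92$ whenever the spread of the hot spots is at most three times their width. The recently proposed generic decorrelation of the two planes therefore does not follow from small system geometry. The anisotropy is nevertheless small: radiative energy loss in this medium obeys the sharp bound $v_2\le(1-R_{AB})/3$ for every shape.

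## 1. Introduction

In Pb+Pb collisions, both the suppression and the azimuthal anisotropy of high-$p_T$ hadrons are attributed to path-length dependent energy loss [1]. The situation in small systems is less settled. In $p$+Pb collisions a positive high-$p_T$ $v_2$ is observed without clear suppression [2,3]. In O+O collisions suppression has been observed [4], and preliminary data show a finite high-$p_T$ $v_2$ [5].

The measured $v_2$ correlates a hard particle with soft particles, so it depends on the angle between the hard and soft event planes. In large systems this alignment has been studied numerically [1,6,7]. Bert, Faraday and Horowitz [8] found the planes to be uncorrelated in simulations of O+O and anticorrelated in $p$+Pb. They argued that the decorrelation is geometric, so that every energy loss model gives $v_2\{\mathrm{SP}\}\approx0$ in small systems. A revised version of their work [9] stresses instead that their model needs a larger coupling for $v_n$ than for $R_{AA}$. Other simulations give a finite $v_2$ in light ions [10,11]. Each of these studies tests particular models, and none establishes what holds for a whole class of them.

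The dilute limit, which a system approaches as its size and density decrease, allows an analytic treatment. Soft flow in this limit has been studied extensively [12–15], and its decomposition into pairs of source points goes back to Ref. [12]. In the hard sector, transverse expansion is known to reduce $v_2$ [16], and a covariant treatment of the moving medium counteracts the reduction [17]. The ratio $v_2/(1-R_{AA})$ has been related to the shape of the medium in Refs. [18,19].

In this Letter we compute both flow vectors in the same dilute event and determine their correlation for an infinite class of energy loss models.

## 2. Energy loss model and medium

The medium consists of massless particles produced at $\tau=0$ with rapidity equal to space-time rapidity. Their transverse momentum distribution is isotropic and independent of position. Their number per unit area and rapidity is an arbitrary integrable and square-integrable function $n(\mathbf x)\ge0$, with $Q=\int d^2x\,n$. At zeroth order in opacity they stream freely. The density of particles moving along the unit vector $\mathbf e_\phi$ is then

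$$
f(\tau,\mathbf x,\phi)=\frac{n(\mathbf x-\tau\mathbf e_\phi)}{2\pi\tau}. \tag{1}
$$

Hard partons are produced isotropically with density $n/Q$. This holds when soft and hard production both follow the binary collision density.

At first order in opacity, $R_{AB}(\phi)=1-\chi(\phi)$ at fixed $p_T$, with

$$
\chi(\phi)=\frac1Q\int d^2x\,n(\mathbf x)\int_0^\infty\frac{d\tau}{\tau}\oint\frac{d\theta}{2\pi}\,
\big[\gamma(\theta)+(1-\cos\theta)\,g(\tau)\big]\,
n(\mathbf x+\tau\mathbf e_\phi-\tau\mathbf e_{\phi+\theta}). \tag{2}
$$

Here $\theta$ is the angle between the parton and the scatterer.

The term $\gamma$ describes processes without memory, such as elastic scattering and Bethe–Heitler radiation. We allow any integrable $\gamma\ge0$ that is a nondecreasing function of $1-\cos\theta$. This term adds an isotropic logarithm of the starting time to $\chi$. The logarithm does not enter the second harmonic, so we send the starting time to zero after expanding in opacity.

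The term $g$ describes radiation with a finite formation time, and $1-\cos\theta$ is the flux factor of a moving scatterer [20]. We allow any rate of the form

$$
g(\tau)=g_1\tau+\int_0^\infty\nu(ds)\,(1-e^{-s\tau}), \tag{3}
$$

where $g_1\ge0$ and $\nu$ is a positive measure with $\int\nu(ds)\min(1,s)<\infty$. This class contains every power $\tau^p$ with $0<p\le1$. The case $g=g_1\tau$ is the Landau–Pomeranchuk–Migdal (LPM) limit, which gives quadratic path-length dependence in a static medium.

The class also contains the Gyulassy–Levai–Vitev (GLV) rate [21] for massless partons, with fixed screening mass $m_D$ and no kinematic cuts. A scattering at time $\tau$ induces the spectrum

$$
\omega\frac{dI}{d\omega}
=\frac{2\alpha_sC_R}{\pi}\int_0^\infty du\,\frac{1-\cos(u\,m_D^2\tau/2\omega)}{u(1+u)}
=\frac{2\alpha_sC_R}{\pi}\int_0^\infty dt\,\frac{1-e^{-t\,m_D^2\tau/2\omega}}{t(1+t^2)}. \tag{4}
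$$

For the second form, write the numerator as $\mathrm{Re}\,(1-e^{ium_D^2\tau/2\omega})$ and rotate the contour to $u=it$. For a falling production spectrum, emitting a gluon of energy $\omega$ removes a nonnegative fraction of the yield. Integrating Eq. (4) against this fraction gives a rate of the form (3).

At this order, the complex flow vectors of an event are

$$
V^h=\oint\frac{d\phi}{2\pi}\,e^{2i\phi}R_{AB}(\phi),\qquad
V^s=\frac{\sum(p_x+ip_y)^2}{Q\,\overline{p_T^2}} . \tag{5}
$$

The sum runs over the final soft particles in a unit of rapidity, and a bar denotes an average over initial momenta. We compute $V^s$ at first order in an elastic cross section $d\sigma$. Let $\Theta$ be the center-of-mass scattering angle, $\hat s$ the squared center-of-mass energy, and $\sigma_\eta=\int d\sigma\sin^2\Theta$. We assume that $\hat s\,\sigma_\eta(\hat s)$ is nondecreasing. This covers constant, conformal and leading-logarithmic QCD cross sections.

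With $\langle\cdots\rangle$ denoting an event average, the scalar-product anisotropy is

$$
v_2\{\mathrm{SP}\}=\frac{\mathrm{Re}\langle V^hV^{s*}\rangle}{\langle|V^s|^2\rangle^{1/2}}
=r\,\langle|V^h|^2\rangle^{1/2}. \tag{6}
$$

This defines the correlation coefficient $r$, which is the ratio of the hard-soft to the hard-hard $v_2$. The decorrelation proposed in Ref. [8] corresponds to $r\approx0$.

For event averages we use independent sources [22]. An event consists of $N\ge2$ hot spots,

$$
n(\mathbf x)=\sum_{i=1}^N q_i\,G_w(\mathbf x-\mathbf x_i), \tag{7}
$$

where $G_w$ is a normalized Gaussian of variance $w^2$ per axis. The centers are drawn independently from $G_D$. Both $N$ and the weights $q_i>0$ may fluctuate, independently of the centers. This ensemble has no mean ellipticity, so all alignment comes from fluctuations.

## 3. Small system results for high-$p_T$ $v_2$ and $R_{AB}$

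We state the three main results and then derive them. All refer to the model of Sec. 2 at leading order in opacity.

**Result 1 (any event).** There is a positive measure $M$, independent of the event, such that

$$
V^h[n]=\int_0^\infty M(da)\,V^s[n*G_a]. \tag{8}
$$

If $g=0$, then $M$ is concentrated at $a=0$. In that case $V^h$ is a fixed nonnegative multiple of $V^s$, so a nonzero $V^h$ has $\psi_2^{\rm hard}=\psi_2^{\rm soft}$ in every event.

**Result 2 (hot spots).** Let $L^2=D^2+w^2$ and $z=D^4/L^4$. Define $y_m=(3/2)_m/(2)_m$, using Pochhammer symbols, and

$$
F_j(z)=\sum_{m\ge0}\frac{2(m+1)}{m+2}\,y_m^j\,z^m,\qquad H_j=F_j(z)+\lambda F_j(z/4). \tag{9}
$$

The number $\lambda\ge0$ is defined in Sec. 3.2. It equals $(N-2)/2$ for $N$ equal hot spots. Every allowed rate for which $V^h$ is not identically zero satisfies

$$
r\ \ge\ \frac{H_1}{\sqrt{H_0H_2}}\ \ge\ \frac{2\sqrt\xi}{1+\xi},\qquad
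\xi=\frac{F_1(z)-F_2(z)}{F_0(z)-F_1(z)}. \tag{10}
$$

The first inequality is an equality for the LPM rate. The last expression does not depend on $N$ or the weights, and it increases as $D/w$ decreases.

**Result 3 (magnitude).** For $\gamma=0$, every event satisfies

$$
|V^h|\le\tfrac13\,(1-R_{AB}), \tag{11}
$$

where $R_{AB}$ is the azimuthal average in that event. The constant is optimal. For $N$ equal hot spots and the LPM rate,

$$
\frac{v_2\{\mathrm{SP}\}}{\langle1-R_{AB}\rangle}
=\frac{\sqrt z}{6}\,\sqrt{\frac{N-1}{N}}\;\frac{H_1/\sqrt{H_0}}{N-1+L/w}. \tag{12}
$$

The series in Eq. (9) are ${}_2F_1(2,2;3;z)$, ${}_2F_1(\tfrac32,2;3;z)$ and ${}_2F_1(\tfrac32,\tfrac32;3;z)$. Explicitly,

$$
F_0=\frac{2}{z(1-z)}+\frac{2\ln(1-z)}{z^2},\quad
F_1=\frac{4}{\sqrt{1-z}\,(1+\sqrt{1-z})^2},\quad
F_2=\frac{16\,[(2-z)K-2E]}{\pi z^2},
$$

where $K$ and $E$ are the complete elliptic integrals with parameter $z$. Table 1 evaluates these expressions.

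**Table 1.** The last bound in Eq. (10), rounded down. Each entry also applies to all smaller $D/w$.

| $D/w$ | $F_0$ | $F_1$ | $F_2$ | $\xi$ | lower bound on $r$ |
|---|---|---|---|---|---|
| 1 | 1.4608 | 1.3265 | 1.2336 | 0.691 | 0.98 |
| 2 | 3.6920 | 2.6042 | 2.0008 | 0.555 | 0.95 |
| 3 | 7.9330 | 4.4508 | 2.8757 | 0.452 | 0.92 |
| 5 | 22.626 | 8.963 | 4.457 | 0.330 | 0.86 |

By the Cauchy–Schwarz inequality, the same numbers bound from below the average of $\cos2(\psi_2^{\rm hard}-\psi_2^{\rm soft})$ weighted by $|V^h||V^s|$.

### 3.1 The two flow vectors of one event

Let $\hat n(\mathbf k)$ be the Fourier transform of $n$. For a radial function $\kappa$, define

$$
\mathcal E[\kappa]=\frac1Q\int\frac{d^2k}{(2\pi)^2}\,\kappa(k)\,|\hat n(\mathbf k)|^2e^{2i\phi_k}. \tag{13}
$$

Two particles that move along $\mathbf e_\phi$ and $\mathbf e_{\phi+\theta}$ and meet at time $\tau$ were produced at the separation

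$$
\tau(\mathbf e_\phi-\mathbf e_{\phi+\theta})=\tau\ell\,\mathbf e_{\phi+\alpha},\qquad
\alpha=\frac{\theta-\pi}{2},\qquad \ell=2\cos\alpha .
$$

Here $0<\theta<2\pi$, so that $|\alpha|<\pi/2$ and $1-\cos\theta=2\cos^2\alpha$. Parseval's identity and the Bessel expansion of a plane wave give

$$
\frac1Q\oint\frac{d\phi}{2\pi}e^{2i\phi}\int d^2x\,n(\mathbf x)\,n(\mathbf x+\tau\ell\,\mathbf e_{\phi+\alpha})
=-e^{-2i\alpha}\,\mathcal E[J_2(k\ell\tau)]. \tag{14}
$$

*Soft sector.* Consider a collision of momenta $p$ and $p_1$. Set $P=p+p_1$ and $d=p-p_1$, and write $p_+=p_x+ip_y$. The pair contributes $(P_+^2+d_+^2)/2$ to the sum in Eq. (5). After scattering by $\Theta$, averaged over the azimuth around the collision axis, $d_+^2$ becomes

$$
\cos^2\Theta\;d_+^2+\tfrac12\sin^2\Theta\,(P_+^2-d_+^2).
$$

The change of the sum, integrated with $d\sigma$, is therefore $\sigma_\eta(P_+^2-3d_+^2)/4$. The two transverse momenta have the same distribution, so averaging over their magnitudes gives $e^{i(2\phi+\theta)}S(\theta)$, with

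$$
S(\theta)=\tfrac12\,\overline{\sigma_\eta(\hat s)\,\big[4p_Tp_{1T}-(p_T^2+p_{1T}^2)\cos\theta\big]},\qquad
\hat s=2p_Tp_{1T}(1-\cos\theta).
$$

We integrate this change with the collision measure $\tfrac12 ff_1(1-\cos\theta)\,\tau\,d\tau\,d^2x\,d\phi\,d\theta$. Using Eq. (14), $e^{i\theta}=-e^{2i\alpha}$ and $\int_0^\infty J_2(t)\,dt/t=1/2$, we obtain

$$
V^s=B\,\mathcal E[1],\qquad
B=\frac{1}{4\overline{p_T^2}}\oint\frac{d\theta}{2\pi}(1-\cos\theta)\,S(\theta). \tag{15}
$$

The first term of $S$ is positive. The second contributes nonnegatively to $B$, because $(1-\cos\theta)\sigma_\eta\propto\hat s\sigma_\eta$ is nondecreasing in $-\cos\theta$. Hence $B>0$. By rotation and reflection symmetry, a different $p_T$ weight in Eq. (5) changes only the real constant $B$.

*Hard sector.* We insert Eq. (14) into Eq. (2). The part odd in $\alpha$ drops out, leaving $V^h=\mathcal E[\kappa]$ with

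$$
\kappa(k)=\int_{-\pi/2}^{\pi/2}\frac{d\alpha}{\pi}\cos2\alpha\int_0^\infty\frac{d\tau}{\tau}\,
\big[\gamma+2\cos^2\!\alpha\;g(\tau)\big]J_2(2k\tau\cos\alpha). \tag{16}
$$

The term $\gamma$ gives the constant $\kappa_\gamma=-\tfrac12\oint\frac{d\theta}{2\pi}\gamma(\theta)\cos\theta$. It is nonnegative because $\gamma$ is nondecreasing in $-\cos\theta$.

For $g=1-e^{-s\tau}$ we use

$$
\int_0^\infty\frac{d\tau}{\tau}(1-e^{-s\tau})J_2(q\tau)
=\frac{s\,(\sqrt{s^2+q^2}-s)}{q^2}=\frac{s}{s+\sqrt{s^2+q^2}} . \tag{17}
$$

With $q=2k\cos\alpha$, the factor $\cos^2\alpha$ in Eq. (16) cancels against $q^2$. The term $-s$ drops out because $\int\cos2\alpha\,d\alpha=0$. One integration by parts then gives

$$
\kappa_s(k)=\frac{s}{2\pi k^2}\int_{-\pi/2}^{\pi/2}\!d\alpha\,\cos2\alpha\,\sqrt{s^2+4k^2\cos^2\alpha}
=\frac2\pi\int_{-\pi/2}^{\pi/2}\!d\alpha\,\frac{s\,\sin^2\alpha\,\cos^2\alpha}{\sqrt{s^2+4k^2\cos^2\alpha}} . \tag{18}
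$$

The LPM term is the limit of $\kappa_s/s$ as $s\to0$. Altogether,

$$
\kappa(k)=\kappa_\gamma+\frac{2g_1}{3\pi k}+\int\nu(ds)\,\kappa_s(k). \tag{19}
$$

Apart from the constant, Eq. (19) is a positive superposition of the functions

$$
\frac{1}{\sqrt{s^2+k^2u^2}}=\frac{2}{\sqrt\pi\,u}\int_0^\infty da\;e^{-s^2a^2/u^2}\,e^{-k^2a^2},\qquad s\ge0,\ u>0. \tag{20}
$$

Thus $\kappa(k)=B\int M(da)\,e^{-k^2a^2}$ for a positive measure $M$. Blurring the event with $G_a$ leaves $Q$ unchanged and multiplies $|\hat n|^2$ by $e^{-k^2a^2}$. Together with Eq. (15), this proves Result 1.

The left side of Eq. (20) also shows that

$$
\kappa(k)\ \text{is nonincreasing},\qquad k\,\kappa(k)\ \text{is nondecreasing}. \tag{21}
$$

The formation time of the radiation therefore acts only as a resolution scale. The hard plane can differ from the soft plane only if the soft plane itself turns when the event is blurred.

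### 3.2 Correlation in the hot-spot ensemble

For the density (7),

$$
|\hat n|^2=e^{-k^2w^2}\sum_{i,j}q_iq_j\,e^{-i\mathbf k\cdot\mathbf x_{ij}},\qquad \mathbf x_{ij}=\mathbf x_i-\mathbf x_j .
$$

The terms with $i=j$ are isotropic and do not contribute to $\mathcal E$. For two pairs, the Gaussian average over the centers is

$$
\big\langle e^{-i\mathbf k\cdot\mathbf x_{ij}+i\mathbf k'\cdot\mathbf x_{i'j'}}\big\rangle
=e^{-D^2(k^2+k'^2)+2\rho D^2\mathbf k\cdot\mathbf k'} .
$$

Here $|\rho|=1$, $\tfrac12$ or $0$ when the pairs share two, one or no hot spots. Projecting on the second harmonics of $\mathbf k$ and $\mathbf k'$ replaces the last term of the exponent by the factor

$$
I_2(2\rho D^2kk')=\sum_{m\ge0}\frac{(\rho D^2kk')^{2m+2}}{m!\,(m+2)!}.
$$

Disjoint pairs drop out. Counting the other two cases gives the weights

$$
\Lambda_1=\Big\langle\frac{2}{Q^2}\sum_{i\ne j}q_i^2q_j^2\Big\rangle,\qquad
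\Lambda_2=\Big\langle\frac{4}{Q^2}\sum_{i,j,l\ \rm distinct}q_i^2q_jq_l\Big\rangle,
$$

and we set $\lambda=\Lambda_2/(4\Lambda_1)$.

The two radial integrals factorize in each term of the series. Define

$$
b_m[\kappa]=\frac{\int_0^\infty dk\,k^{2m+3}e^{-k^2L^2}\kappa(k)}{\int_0^\infty dk\,k^{2m+3}e^{-k^2L^2}},\qquad
P_m=\frac{2(m+1)}{m+2}\,z^m\,(1+\lambda4^{-m}).
$$

The denominator of $b_m$ equals $(m+1)!/(2L^{2m+4})$. We therefore obtain

$$
\langle\mathcal E[\kappa]\,\mathcal E[\kappa']^*\rangle
=\frac{\Lambda_1D^4}{32\pi^2L^8}\sum_{m\ge0}P_m\,b_m[\kappa]\,b_m[\kappa']. \tag{22}
$$

Since $b_m[1]=1$,

$$
r=\frac{\sum P_mb_m}{\sqrt{\sum P_m\;\sum P_mb_m^2}} . \tag{23}
$$

For the LPM kernel, $b_m[1/k]=\tfrac12\sqrt\pi L\,y_m$. Because $\sum P_my_m^j=H_j$, this kernel gives $r=H_1/\sqrt{H_0H_2}$.

*The LPM rate gives the smallest $r$.* Multiplying a weight by an increasing function lowers the mean of a nonincreasing function and raises the mean of a nondecreasing one. The number $b_m$ is the mean of $\kappa$ with weight $k^{2m+3}e^{-k^2L^2}$. The ratio $b_m/y_m$ is proportional to the mean of $k\kappa$ with weight $k^{2m+2}e^{-k^2L^2}$. By Eq. (21), $b_m$ is thus nonincreasing and $b_m/y_m$ is nondecreasing.

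Rescale $b$ so that $\sum P_mb_m=\sum P_my_m$, which leaves $r$ unchanged. Then $b_m-y_m$ changes sign at most once, from negative to positive, while $b_m+y_m$ is nonincreasing. Let $c$ be the value of $b_m+y_m$ at the crossing. For every $m$,

$$
(b_m-y_m)(b_m+y_m-c)\le0 .
$$

Summing with weight $P_m$ gives $\sum P_mb_m^2\le\sum P_my_m^2$. This is the first inequality in Eq. (10).

*The bound is uniform in $N$.* The quantity $\xi(z)$ is the mean of the decreasing sequence $y_m$ with weight $\frac{m+1}{m+2}(1-y_m)z^m$. It therefore lies in $(0,1)$ and decreases with $z$. Consequently the inequality

$$
F_1-F_2\ge\xi(z)\,(F_0-F_1)
$$

holds when the $F_j$ are evaluated at $z$ and also when they are evaluated at $z/4$. Adding the two with weights $1$ and $\lambda$ gives

$$
(1+\xi)H_1\ge H_2+\xi H_0\ge2\sqrt{\xi H_0H_2}. \tag{24}
$$

The function $2\sqrt\xi/(1+\xi)$ increases on $(0,1)$, which completes the proof of Result 2.

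### 3.3 Size of the anisotropy

The azimuthal average of Eq. (2) is given by Eq. (13) without the phase, with a different kernel $\kappa^{(0)}$. This kernel follows from Eq. (16) by replacing $\cos2\alpha\,J_2$ with $J_0$. For $g=1-e^{-s\tau}$,

$$
\kappa_s^{(0)}(k)=\frac2\pi\int_{-\pi/2}^{\pi/2}d\alpha\,\cos^2\alpha\;\operatorname{arsinh}\frac{s}{2k\cos\alpha}.
$$

Using $\operatorname{arsinh}x\ge x/\sqrt{1+x^2}$, Eq. (18) and $t=\sin\alpha$, we find

$$
\kappa_s^{(0)}-3\kappa_s\ge\frac{2s}{\pi}\int_{-1}^1dt\,(1-3t^2)\sqrt{\frac{1-t^2}{s^2+4k^2(1-t^2)}}\ \ge0 . \tag{25}
$$

The last step holds because $1-3t^2$ integrates to zero and the square root decreases with $|t|$. For the LPM term, $\kappa^{(0)}=2g_1/(\pi k)=3\kappa$ exactly. Hence $0\le\kappa\le\kappa^{(0)}/3$ for every rate (3), and Eq. (11) follows from $|\hat n|^2\ge0$.

To see that the constant is optimal, take the LPM rate and a Gaussian event with widths $R_x<R_y$. Then $3V^h/(1-R_{AB})$ is the mean of $\cos2\phi$ with weight $(R_x^2\cos^2\phi+R_y^2\sin^2\phi)^{-1/2}$. This mean tends to one as $R_y/R_x\to\infty$. For small eccentricity $\varepsilon_2$, the same formula gives $v_2=\varepsilon_2(1-R_{AB})/12$.

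For $N$ hot spots of equal weight $q$, we have $\Lambda_1=2q^2(N-1)/N$ and $\langle|\hat n|^2\rangle=Nq^2[e^{-k^2w^2}+(N-1)e^{-k^2L^2}]$. For the LPM rate, these expressions and Eq. (22) give

$$
\langle1-R_{AB}\rangle=\frac{g_1q\,(N-1+L/w)}{2\pi^{3/2}L},\qquad
v_2\{\mathrm{SP}\}=\frac{g_1q\,D^2}{12\pi^{3/2}L^3}\sqrt{\frac{N-1}{N}}\,\frac{H_1}{\sqrt{H_0}} .
$$

Their ratio is Eq. (12), which proves Result 3.

As an example, $N=10$ and $D=2w$ give $r=0.97$ and $v_2\{\mathrm{SP}\}=0.028\,\langle1-R_{AB}\rangle$. At $R_{AB}=0.85$ this is $v_2\{\mathrm{SP}\}\approx0.004$. An anisotropy as small as that of Ref. [8] is thus compatible with almost perfect alignment.

### 3.4 Sensitivity to the assumptions

*A slower medium.* Let the scatterers move isotropically with speed $v<1$, and take $\gamma=0$. Now $\ell e^{i\alpha}=1-ve^{i\theta}$, and the flux factor is $\ell\cos\alpha$. With $q=k\ell$, Eq. (17) equals $\ell^{-2}\int_0^\ell du\,us/\sqrt{s^2+k^2u^2}$. Therefore

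$$
\kappa_s(k)=\int_0^{1+v}du\,\frac{us\,W(u)}{\sqrt{s^2+k^2u^2}},\qquad
W(u)=\oint_{\ell>u}\frac{d\theta}{2\pi}\,\frac{\cos\alpha\cos2\alpha}{\ell}.
$$

The variable $\beta=\theta-\alpha$ satisfies $\sin\alpha=-v\sin\beta$ and $d\beta=\cos\alpha\,d\theta/\ell$. The region $\ell>u$ becomes $\beta_u<\beta<2\pi-\beta_u$ for some $\beta_u\in[0,\pi]$, so

$$
\pi W=\int_{\beta_u}^\pi d\beta\,(1-2v^2\sin^2\beta)=(1-v^2)(\pi-\beta_u)-v^2\sin\beta_u\cos\beta_u .
$$

This is nonnegative for $\beta_u\ge\pi/2$. Otherwise it is at least $[\pi(1-v^2)-v^2]/2$, which is positive for $v\le0.87$.

The kernel is then again a positive superposition of the functions (20). With $\mathcal E[1]$ as the soft reference, Results 1 and 2 hold for any mixture of speeds in $[0,0.87]\cup\{1\}$, including a static medium. The constants in Result 3 are specific to $v=1$.

*A different soft response.* In hydrodynamics the soft flow approximately follows the quadrupole moment of $n$. That moment is proportional to $\lim_{a\to\infty}a^6\,\mathcal E[e^{-k^2a^2}]\,/a^2$, for which only $m=0$ survives in Eq. (22). Since $y_m\le b_m/b_0\le1$, the correlation of $V^h$ with this reference obeys

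$$
\sqrt{(1+\lambda)/H_0}\ \le\ r\ \le\ \sqrt{(1+\lambda)/H_2}.
$$

For $N=10$ and $D=2w$, this gives $0.75<r<0.88$.

*Noise in the production points.* The vector $V^h$ is linear in the production density. Fluctuations of that density that average to $n/Q$ at fixed $n$ therefore leave $v_2\{\mathrm{SP}\}$ unchanged, even though they lower $r$. A broad distribution of event-plane differences does not by itself imply a reduced $v_2\{\mathrm{SP}\}$.

*Omitting the flux factor.* If $1-\cos\theta$ is replaced by one in Eq. (2), Eq. (18) becomes

$$
\tilde\kappa_s(k)=\int_{-\pi/2}^{\pi/2}\frac{d\alpha}{\pi}\,\frac{s\cos2\alpha}{s+\sqrt{s^2+4k^2\cos^2\alpha}}<0 .
$$

The sign follows because $\cos2\alpha$ integrates to zero and its coefficient increases with $|\alpha|$. All $b_m$ are then negative, and so is $v_2\{\mathrm{SP}\}$. In a free-streaming medium, the covariance effect found numerically in Ref. [17] thus decides the sign of the radiative $v_2$. We have not established whether this causes the anticorrelation seen in $p$+Pb in Ref. [8].

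## 4. Summary and outlook

We computed the hard and soft elliptic flow vectors of an arbitrary event at leading order in opacity. They are exactly proportional for energy loss without memory, and they are related by Gaussian blurring for all rates of the form (3). In the hot-spot ensemble their correlation has the sharp lower bound $H_1/\sqrt{H_0H_2}$. Its $N$-independent form in Table 1 improves as the system shrinks. Small size and fluctuating geometry therefore do not force the decorrelation proposed in Ref. [8].

The conclusion that energy loss gives a small $v_2$ survives in this regime, for a different reason. The anisotropy is limited by the weak suppression and by transverse streaming, which reduces the LPM ratio $v_2/(1-R_{AB})$ to one third of its static value. By Eqs. (6) and (11), a radiative $v_2\{\mathrm{SP}\}=0.02$, about the size seen in $p$+Pb [2], requires a root-mean-square suppression of at least 6% for any geometry. Equation (12) shows that typical hot-spot geometries require far more. This points in the same direction as the tension reported in Ref. [9].

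Our results do not cover higher orders in opacity, a hydrodynamic background, a delayed onset of energy loss, or a screening mass that varies along the path. These effects may be sizable in O+O collisions. We therefore do not claim that the simulations of Refs. [8–11] are incorrect for the media they use.

Three consequences can be tested. First, the hard-soft and hard-hard $v_2$ should nearly agree, apart from noise in the production points. Second, for energy loss without memory, $v_2\{4\}/v_2\{2\}$ at high $p_T$ equals the soft ratio exactly; an approximate equality was found numerically in Ref. [11]. Third, $|\hat n(\mathbf k)|^2$ is even in $\mathbf k$, so the odd hard harmonics vanish at this order, as is known for the soft loss term [23]. When production follows the medium density, the high-$p_T$ $v_3$ should therefore disappear faster than $v_2$ as the system becomes dilute.
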